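\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complements of point schemes as fixed rings]{Complements of point schemes as fixed rings of skew Laurent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryder has shown that, for a simple rank 2 bimodule over a pair of fields, the complement of the point scheme in the associated noncommutative projective line has as its coordinate ring a Dedekind domain of Gelfand--Kirillov dimension 1. This ring is finite over its center if the bimodule is algebraic, and simple otherwise. We give a short and elementary proof. Following an idea of Rains, we realise the noncommutative symmetric algebra inside a skew group ring of the infinite dihedral group. This identifies the coordinate ring with the fixed ring of an involution of a skew Laurent ring over a field, and each assertion follows quickly from that description.
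\end{abstract}

\maketitle

\section{Introduction}

Removing the point $x^2+y^2=0$ from the real projective line leaves an affine curve. Its coordinate ring is the ring of real trigonometric polynomials: the sums $\sum a_rz^r\in\C[z,z^{-1}]$ with $a_{-r}=\overline{a_r}$, where $z=(x+iy)/(x-iy)$. We will see that the same formula holds for the noncommutative projective lines of Chan and Nyman \cite{CN}, once $z$ is allowed to twist the coefficients.

These lines are built from Van den Bergh's noncommutative symmetric algebra \cite{VdB} of a rank 2 bimodule over fields $K_0,K_1$ of characteristic $\neq2$. A simple such bimodule is a field $F$ containing $K_0$ and $K_1$ as distinct subfields of index 2. We write $\tau_0,\tau_1$ for the two Galois involutions and put $\sigma=\tau_1\tau_0$. The symmetric algebra $A=\bbS^{nc}(F)$ is $\Z$-indexed, and has a normal family $g$ of degree 2 which cuts out the \emph{point scheme}. If $\Lambda=A[g^{-1}]$, then $\Lambda_{00}$ is the coordinate ring of the complement of the point scheme. Our purpose is to give a simpler proof of the following result of Ryder \cite[Theorems 1.2 and 1.4]{Ry}. The terms are defined in Section 2.

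\begin{theorem}\label{main}
The ring $\Lambda_{00}$ is a Dedekind domain of Gelfand--Kirillov dimension $1$. Moreover,
\begin{itemize}
\item $F$ is algebraic $\Longleftrightarrow$ $|\sigma|<\infty$ $\Longrightarrow$ $\Lambda_{00}$ is finite over its center,
\item $F$ is non-algebraic $\Longleftrightarrow$ $|\sigma|=\infty$ $\Longrightarrow$ $\Lambda_{00}$ is simple.
\end{itemize}
\end{theorem}

The proof in \cite{Ry} proceeds without an explicit description of $\Lambda_{00}$. It lifts ideals to $A$ and analyses them through normal families and a bimodule decomposition of $A$. It relies on the theorems of \cite{CN} that $A$ is a noetherian domain of global dimension 2 and that its projective line is hereditary, on the associated theory of critical modules, and on the Small--Stafford--Warfield theorem \cite{SSW}. We replace all of this by a computation of $\Lambda_{00}$ (Theorem \ref{fixed}).

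\begin{theorem}\label{model}
There is a ring isomorphism
\[
\Lambda_{00}\cong\Big\{\sum_r a_rz^r\in F[z,z^{-1};\sigma]\ \Big|\ a_{-r}=\tau_0(a_r)\text{ for all }r\Big\}.
\]
\end{theorem}

Section 3 derives this from the defining relations of $A$ by a dimension count. Theorem \ref{main} is then obtained in Theorem \ref{dedekind}, Proposition \ref{growth} and Section 5. Beyond Galois theory, we quote only two textbook facts, both stated in Section 2.3. Section 6, which is not needed for Theorem \ref{main}, recovers the two auxiliary theorems in the introduction of \cite{Ry}.

The closest earlier work to our method is that of Rains \cite[Sections 2 and 3]{Ra} (see also \cite{Ra2}). He constructs noncommutative quasi-ruled surfaces from a variant of a twisted group algebra of the infinite dihedral group, compares its spherical algebra with Van den Bergh's construction, and finds a large center when the relevant automorphism has finite order. Theorem \ref{embed} is a version of his comparison over a field, and the idea behind it is his. What we add is a short direct proof of it for arbitrary $F$, and the application to $\Lambda_{00}$. Involutions of skew Laurent rings of the kind appearing in Theorem \ref{model} are the \emph{reversing automorphisms} studied by Jordan and Sasom \cite{JS}. Our arguments in Section 4 are of a classical type: descent to a fixed ring, as in \cite{Mo}, and the shortening argument that proves independence of characters.

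\section{Noncommutative symmetric algebras and the ring $\Lambda_{00}$}

This section fixes the definitions, which are those of \cite{CN} and \cite[Sections 2, 4 and 5]{Ry}. Ideals are two-sided unless a side is named, and dimensions are taken on the left unless we say otherwise. A product of additive subgroups of a ring means the set of sums of products.

\subsection{Indexed algebras}
A \emph{$\Z$-indexed algebra} $A$ consists of abelian groups $A_{ij}$ for $i,j\in\Z$, with biadditive, associative products $A_{ij}\times A_{jl}\to A_{il}$ and an identity in each $A_{ii}$. Elements $x_i\in A_{i,i+\delta}$ form a \emph{normal family of degree $\delta$} if $x_iA_{i+\delta,j+\delta}=A_{ij}x_j$ for all $i,j$. A normal family of non-zero-divisors can be inverted by Ore localisation.

\subsection{The symmetric algebra of a simple bimodule}
Let $F$, $K_i$, $\tau_i$ and $\sigma$ be as in the introduction. Choose $w_i\in F^\times$ with $\tau_i(w_i)=-w_i$, so that $F=K_i\oplus K_iw_i$. Subscripts on $K$, $\tau$ and $w$ are read modulo 2. Following \cite{Ri}, the bimodule $F$ is \emph{algebraic} if $K_0$ and $K_1$ share a subfield of finite index that acts centrally on $F$.

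The tensor algebra $T$ has $T_{ij}=0$ for $i>j$, $T_{ii}=K_i$, and
\[
T_{ij}=F\otimes_{K_{i+1}}F\otimes_{K_{i+2}}\cdots\otimes_{K_{j-1}}F\qquad(j-i\text{ factors})
\]
for $i<j$. Multiplication is concatenation.

\begin{defn}
The \emph{noncommutative symmetric algebra} $A=\bbS^{nc}(F)$ is the quotient of $T$ by the ideal generated by the elements
\[
h_i=1\otimes1+w_{i+1}^{-1}\otimes w_{i+1}\in T_{i,i+2}.
\]
\end{defn}

The group $T_{i,i+2}=F\otimes_{K_{i+1}}F$ is an $F$-bimodule, and $h_i$ commutes with $K_{i+1}$ and $w_{i+1}$, hence with $F$. So $Fh_i/K_ih_i$ is a one-dimensional $K_i$-subspace of $A_{i,i+2}$, and $g_i$ is defined to be a generator of it. Changing the generator multiplies $g_i$ by a unit of $K_i$, which affects none of the objects below. We take $g_i$ to be the class of $w_ih_i$. (The choice in \cite{Ry} is $w_{i+1}h_i$, which is a generator provided $w_{i+1}$ is taken outside $K_i$.)

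The $g_i$ form a normal family of non-zero-divisors. This is due to \cite{CN}, and is reproved in Corollary \ref{normal}. The localisation $\Lambda=A[g^{-1}]$ therefore exists, and $\Lambda_{00}$ is the ascending union of the subspaces
\[
\Lambda_{00}^n=A_{0,2n}\,(g_0g_2\cdots g_{2n-2})^{-1},\qquad n\geq0.
\]
As in \cite[Section 4.3]{Ry}, the \emph{Gelfand--Kirillov dimension} of $\Lambda_{00}$ is the rate of growth of this filtration over $K_0$, namely $\limsup_n\log_n\dim_{K_0}\Lambda_{00}^n$.

\subsection{Dedekind domains}
A \emph{Dedekind domain} is a domain, noetherian and hereditary on both sides, in which every non-zero ideal is invertible. We use the following standard facts.
\begin{enumerate}
\item[(D1)] A hereditary noetherian domain is a Dedekind domain if and only if it has no idempotent ideals other than $0$ and itself \cite[Proposition 5.6.3]{MR}.
\item[(D2)] A skew Laurent ring $F[z,z^{-1};\sigma]$, for an automorphism $\sigma$ of a field $F$, is a principal left and right ideal domain \cite[Chapter 1]{MR}.
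\end{enumerate}

\section{The symmetric algebra inside a skew group ring}

\subsection{The infinite dihedral group}
Let $W=\langle s_0,s_1\mid s_0^2=s_1^2=1\rangle$, with $s_i$ acting on $F$ as $\tau_i$. This action need not be faithful. Let $S=\bigoplus_{u\in W}Fu$ be the skew group ring, in which $ua=u(a)u$ for $a\in F$. Reading subscripts on $s$ modulo 2, define idempotents $e_i\in S$ for $i\in\Z$ by
\[
e_0=\tfrac12(1+s_0),\qquad e_1=\tfrac12(1+s_1),\qquad e_{i+2}=1-e_i.
\]
Thus $e_i=\frac12(1\pm s_i)$ commutes with $K_i$, and $e_ie_{i+2}=0$. Since $w_i$ anticommutes with $s_i$,
\begin{equation}\label{swap}
e_iw_i=w_ie_{i+2},\qquad\text{and so}\qquad e_i+w_i^{-1}e_iw_i=1.
\end{equation}
Let $M_i$ be the subring $F+Fs_i$. From \eqref{swap} and $e_is_i=s_ie_i=\pm e_i$ we get
\begin{equation}\label{M}
Fe_iF=M_i,\qquad e_iM_i=e_iF,\qquad M_ie_i=Fe_i.
\end{equation}
For $i\leq j$ put $V_{ij}=M_iM_{i+1}\cdots M_j$. It has a left $F$-basis consisting of the values of the subwords of $s_is_{i+1}\cdots s_j$. These are the word itself and the $2(j-i)+1$ elements of $W$ of length at most $j-i$.

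\begin{lemma}\label{count}
For $i\leq j$ we have $\dim_{K_i}e_iV_{ij}e_j=j-i+1$.
\end{lemma}
\begin{proof}
The basis above gives $\dim_{K_i}V_{ij}=4(j-i+1)$. As $V_{ij}$ is an $M_i$-$M_j$-bimodule, it is the direct sum of the four subspaces $e_pV_{ij}e_q$ with $p\in\{i,i+2\}$ and $q\in\{j,j+2\}$. Left multiplication by $w_i$ and right multiplication by $w_j$ are $K_i$-linear bijections of $V_{ij}$. By \eqref{swap} they permute the four subspaces transitively, so all four have the same dimension.
\end{proof}

\subsection{The embedding of $A$}
Let $\cS$ be the $\Z$-indexed algebra with $\cS_{ij}=e_iSe_j$. Since $e_i$ commutes with $K_i$, there is a homomorphism $\phi:T\to\cS$ given by $a\mapsto ae_i$ on $T_{ii}$ and by
\[
\phi(a_i\otimes a_{i+1}\otimes\cdots\otimes a_{j-1})=e_ia_ie_{i+1}a_{i+1}\cdots e_{j-1}a_{j-1}e_j
\]
on $T_{ij}$ for $i<j$. For $a\in F$, \eqref{swap} gives
\[
\phi(ah_i)=e_ia\,(e_{i+1}+w_{i+1}^{-1}e_{i+1}w_{i+1})\,e_{i+2}=e_iae_{i+2}.
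\]
Taking $a=1$ shows that $\phi$ descends to $A$. Taking $a=w_i$ shows that
\begin{equation}\label{g}
\phi(g_i)=e_iw_i=w_ie_{i+2}.
\end{equation}

\begin{theorem}\label{embed}
For all $i\leq j$, the map $\phi$ is a bijection from $A_{ij}$ onto $e_iV_{ij}e_j$.
\end{theorem}
\begin{proof}
For $i<j$ the image is $e_iFe_{i+1}F\cdots Fe_j$, which equals $e_iV_{ij}e_j$ by \eqref{M}. For $i=j$ it is $K_ie_i=e_iFe_i=e_iV_{ii}e_i$, because $e_iw_ie_i=0$. By Lemma \ref{count}, it remains to show that $\dim_{K_i}A_{ij}\leq j-i+1$.

This is clear for $j-i\leq1$. Suppose it holds for $A_{ij}$ and $A_{i,j+1}$, so that $\phi$ is injective on both, and let $n=j-i$. Write $w=w_{j+1}$, and let $[a]$ denote $a\in F$ viewed in $A_{j,j+1}$. Consider the $K_i$-linear maps
\[
A_{ij}\xrightarrow{\ \iota\ }A_{i,j+1}\otimes_{K_{j+1}}F\longrightarrow A_{i,j+2},\qquad
\iota(x)=x[1]\otimes1+x[w^{-1}]\otimes w,
\]
where the second map is multiplication and is surjective. The composite is zero, since $h_j=0$ in $A$. The map $\iota$ is injective, because following it by $y\otimes a\mapsto\phi(y)a\in S$ sends $x$ to
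\[
\phi(x)(e_{j+1}+w^{-1}e_{j+1}w)=\phi(x).
\]
Hence $\dim_{K_i}A_{i,j+2}\leq2(n+2)-(n+1)=n+3$, which completes the induction.
\end{proof}

\begin{cor}\label{normal}
The $g_i$ become invertible in $\cS$, and form a normal family of non-zero-divisors in $A$.
\end{cor}
\begin{proof}
By \eqref{g}, $\phi(g_i)$ has inverse $w_i^{-1}e_i\in\cS_{i+2,i}$. Since $V_{i+2,j+2}=V_{ij}$ is an $F$-bimodule, $\phi$ maps both $g_iA_{i+2,j+2}$ and $A_{ij}g_j$ onto $e_iV_{ij}e_{j+2}$. Now use the injectivity of $\phi$.
\end{proof}

\subsection{Inverting $g$}
Put $z=s_1s_0$, which acts on $F$ as $\sigma$. Then $L=\bigoplus_{r\in\Z}Fz^r$ is the skew Laurent ring $F[z,z^{-1};\sigma]$, and $S=L\oplus Ls_0$. Conjugation by $s_0$ restricts to the involution
\[
\theta\Big(\sum a_rz^r\Big)=\sum\tau_0(a_r)z^{-r}
\]
of $L$. Its fixed ring $R$ is the ring in Theorem \ref{model}. Let $L_n=\bigoplus_{|r|\leq n}Fz^r$ and $R_n=R\cap L_n$.

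\begin{theorem}\label{fixed}
There are ring isomorphisms $\Lambda_{00}\cong e_0Se_0\cong R$, under which $\Lambda_{00}^n$ corresponds to $e_0V_{0,2n}e_0$ and to $R_n$.
\end{theorem}
\begin{proof}
By Corollary \ref{normal}, $\phi$ extends to $\Lambda$. The extension is injective on $\Lambda_{00}$, since a fraction in its kernel has its numerator in the kernel of $\phi$. By \eqref{g} we have $\phi(g_0g_2\cdots g_{2n-2})=e_0w_0^n$, so
\[
\phi(\Lambda_{00}^n)=e_0V_{0,2n}e_{2n}w_0^{-n}e_0=e_0V_{0,2n}w_0^{-n}e_0=e_0V_{0,2n}e_0.
\]
The $V_{0,2n}$ exhaust $S$, so $\Lambda_{00}\cong e_0Se_0$.

Next, $x\mapsto xe_0$ is a bijection $L\to Se_0$, and $s_0xe_0=\theta(x)e_0$. The elements of $Se_0$ fixed under left multiplication by $s_0$ form $e_0Se_0$, so we obtain a bijection $R\to e_0Se_0$. It is multiplicative because $R$ commutes with $e_0$. Finally, the basis of $V_{0,2n}$ given in Section 3.1 consists of the elements $z^r$ and $z^rs_0$ with $|r|\leq n$. Hence $V_{0,2n}e_0=L_ne_0$, and taking $s_0$-fixed elements gives $e_0V_{0,2n}e_0=R_ne_0$.
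\end{proof}

\section{$\Lambda_{00}$ is a Dedekind domain of dimension 1}

We use the description $\Lambda_{00}\cong R$ for one-sided ideals, and $\Lambda_{00}\cong e_0Se_0$ for two-sided ones.

\subsection{One-sided ideals}

\begin{propn}\label{hnp}
$R$ is a hereditary noetherian domain.
\end{propn}
\begin{proof}
It is a subring of the domain $L$. Since $w_0$ is a unit with $\theta(w_0)=-w_0$, the $(-1)$-eigenspace of $\theta$ is $Rw_0=w_0R$, and $L=R\oplus w_0R$. If $I$ is a non-zero right ideal of $R$, then $IL\cong L$ as right $L$-modules by (D2). So, as right $R$-modules,
\[
I\oplus Iw_0=IL\cong L\cong R^2.
\]
Thus $I$ is finitely generated and projective. The argument for left ideals is symmetric.
\end{proof}

\subsection{Two-sided ideals}
Let $N$ be the kernel of $W\to\Aut(F)$. An element of $W$ outside $\langle z\rangle$ is conjugate to $s_0$ or $s_1$, and so acts non-trivially. Hence $N\subset\langle z\rangle$, and
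\[
C:=\bigoplus_{u\in N}Fu=\begin{cases}F[z^m,z^{-m}]&\text{if }|\sigma|=m<\infty,\\ F&\text{if }|\sigma|=\infty.\end{cases}
\]
In both cases $C$ is a commutative principal ideal domain contained in $L$.

\begin{lemma}\label{ideals}
Every ideal $J$ of $S$ has the form $fS$ with $f\in C$.
\end{lemma}
\begin{proof}
Write $J\cap C=fC$, so that $fS\subset J$. We show that each $x\in J$ lies in $fS$, by induction on the size of the support of $x$ in $W$. If the support is contained in one coset $Nu$, then $xu^{-1}\in J\cap C$ and we are done. Otherwise it contains elements $u,v$ with $u(b)\neq v(b)$ for some $b\in F$. Then $xb-u(b)x$ and $xb-v(b)x$ are elements of $J$ with smaller support, so they lie in $fS$. So does their difference $(v(b)-u(b))x$. As $f$ commutes with $F$, it follows that $x\in fS$.
\end{proof}

For an ideal $I$ of $e_0Se_0$ we have
\begin{equation}\label{corner}
e_0(SIS)e_0=(e_0Se_0)\,I\,(e_0Se_0)=I.
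\end{equation}

\begin{theorem}\label{dedekind}
$\Lambda_{00}$ is a Dedekind domain.
\end{theorem}
\begin{proof}
By Proposition \ref{hnp} and (D1), it suffices to show that a non-zero idempotent ideal $I$ of $e_0Se_0$ is the whole ring. The ideal $J=SIS$ is also non-zero and idempotent. Writing $J=fS$ as in Lemma \ref{ideals}, we find
\[
fS=J^2=fJ=f^2S,
\]
so $f=f^2y$ for some $y\in S$. We may cancel $f$, because $S$ is a free left module over the domain $L$. Thus $fy=1$ and $J=S$, and \eqref{corner} gives $I=e_0Se_0$.
\end{proof}

\subsection{Dimension}

\begin{propn}\label{growth}
We have $\dim_{K_0}\Lambda_{00}^n=2n+1$, and $\Lambda_{00}^n=(\Lambda_{00}^1)^n$ for $n\geq1$. In particular, $\Lambda_{00}$ has Gelfand--Kirillov dimension $1$.
\end{propn}
\begin{proof}
An element of $R_n$ is determined by a free choice of $a_0\in K_0$ and $a_1,\ldots,a_n\in F$. The second claim follows from Theorem \ref{fixed}, since \eqref{M} gives $V_{0,2}\,e_0\,V_{0,2n}=V_{0,2n+2}$.
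\end{proof}

\begin{remark}
If $F$ is algebraic, with central subfield $k$, the proposition shows that $\Lambda_{00}$ also has Gelfand--Kirillov dimension 1 as a $k$-algebra in the usual sense. In general the growth must be measured over $K_0$, as it is in \cite{Ry}. For example, if $F=\C(x)$, $\tau_0(x)=-x$ and $\tau_1(x)=2-x$, then $z$ and $z^{-1}x$ generate a Weyl algebra in $L$. Since $L$ is finite over $R$, the $\C$-algebra $R$ has dimension at least 2.
\end{remark}

\section{The algebraic and non-algebraic cases}

Let $H=\langle\tau_0,\tau_1\rangle\subset\Aut(F)$. As $\langle\sigma\rangle$ has index at most 2 in $H$, the group $H$ is finite exactly when $|\sigma|<\infty$.

\begin{propn}
$F$ is algebraic if and only if $|\sigma|<\infty$.
\end{propn}
\begin{proof}
A common subfield $k$ acting centrally on $F$ lies in $K_0\cap K_1=F^H$. If it has finite index, then $H\subset\Aut(F/k)$ is finite. Conversely, if $H$ is finite then $k=F^H$ has finite index by Artin's theorem, and it acts centrally.
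\end{proof}

\begin{theorem}\label{finite}
If $|\sigma|=m<\infty$, then $\Lambda_{00}$ is a finite module over its center.
\end{theorem}
\begin{proof}
Let $k=F^H$ and $c=z^m+z^{-m}$. The polynomial ring $k[c]$ lies in $R$ and is central in $L$. The relation $z^{2m}-cz^m+1=0$ shows that $L$ is spanned over $F[c]$ by $1,z,\ldots,z^{2m-1}$. As $[F:k]<\infty$, the ring $L$ is a finite module over the noetherian ring $k[c]$. Hence so is its submodule $R$.
\end{proof}

\begin{theorem}\label{simple}
If $|\sigma|=\infty$, then $\Lambda_{00}$ is simple.
\end{theorem}
\begin{proof}
Here $C=F$, so $S$ is simple by Lemma \ref{ideals}. By \eqref{corner}, so is $e_0Se_0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The units of $L$ are the non-zero monomials, so $R^\times=K_0^\times$. This shows that both implications in Theorem \ref{main} can be reversed. If $|\sigma|<\infty$, then $c$ is a non-zero central non-unit, so $R$ is not simple. If $|\sigma|=\infty$, then $R$ is a simple domain which is not a division ring, so it is not finite over its center.
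\end{remark}

\section{Bimodule decompositions and normal families}

We finish by recovering \cite[Theorems 1.1 and 1.3]{Ry}. For $\rho\in\Aut(F)$, let $F_\rho$ be the $K_i$-$K_j$-bimodule $F$ with right action twisted by $\rho$. For $i<j$ let $G_{ij}=\prod_{i<l<j}\{1,\tau_l\}$, let $\overline\gamma$ be the composite of the entries of $\gamma\in G_{ij}$, and put $\tau_{ij}=\tau_{i+1}\cdots\tau_{j-1}$. Empty composites are the identity.

Let $\TT_{ii}=K_i$, and $\TT_{ij}=\bigoplus_{\gamma\in G_{ij}}F_{\overline\gamma}$ for $i<j$. The product of $a$ in the $\gamma$-summand of $\TT_{ij}$ and $b$ in the $\gamma'$-summand of $\TT_{jl}$ has two components: for each $\epsilon\in\{1,\tau_j\}$, its component at $(\gamma,\epsilon,\gamma')$ is $a\cdot\overline\gamma\epsilon(b)$.

\begin{propn}\label{decomp}
There is an isomorphism of $\Z$-indexed algebras $T\cong\TT$. For $i\leq j$ there are bimodule isomorphisms
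\[
A_{ij}\cong\begin{cases}
K_i\oplus F_{\tau_{i,i+2}}\oplus F_{\tau_{i,i+4}}\oplus\cdots\oplus F_{\tau_{ij}}&\text{if $j-i$ is even},\\
F\oplus F_{\tau_{i,i+3}}\oplus\cdots\oplus F_{\tau_{ij}}&\text{if $j-i$ is odd}.
\end{cases}
\]
\end{propn}
\begin{proof}
As in \cite{Ry}, send $a_i\otimes\cdots\otimes a_{j-1}$ to the element with $\gamma$-component $a_i\prod_{i<l<j}\gamma_{i+1}\cdots\gamma_l(a_l)$. This map is multiplicative by the definition of the product on $\TT$. It is bijective by induction on $j-i$, since the left $F$-linear map
\[
F_\rho\otimes_{K_j}F\to F_\rho\oplus F_{\rho\tau_j},\qquad a\otimes b\mapsto(a\rho(b),\,a\rho\tau_j(b)),
\]
takes the basis $1\otimes1$, $1\otimes w_j$ to the basis $(1,1)$, $\rho(w_j)(1,-1)$.

For the second claim, identify $A_{ij}$ with $e_iV_{ij}e_j$. For $i<l\leq j$ with $l\equiv j\pmod2$, put $u=s_{i+1}\cdots s_{l-1}$. The elements $u$, $s_iu$, $us_j$, $s_ius_j$ are distinct, so the coefficient of $u$ in $e_iaue_j$ is $a/4$. Hence $a\mapsto e_iaue_j$ embeds $F_{\tau_{il}}$ in $A_{ij}$. If $j-i$ is even, then $K_ie_iw_i^{(j-i)/2}$ is in addition a copy of $K_i$ in $A_{ij}$. These subbimodules are supported on distinct double cosets in $\langle s_i\rangle\backslash W/\langle s_j\rangle$, so their sum is direct. It has dimension $j-i+1$, and so is all of $A_{ij}$.
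\end{proof}

An ideal $I$ of $A$ is \emph{free of rank $1$ on both sides} if there are non-zero-divisors $a_i\in A_{i,p(i)}$ and $b_j\in A_{q(j),j}$ with $I_{ij}=a_iA_{p(i),j}=A_{i,q(j)}b_j$ for all $i,j$.

\begin{cor}
Such an ideal is generated by a normal family.
\end{cor}
\begin{proof}
The summands in Proposition \ref{decomp} have left and right dimensions $(1,1)$ or $(2,2)$. So each composition factor of $A_{ij}$ has equal left and right dimensions, and the same is then true of every subbimodule. Applied to $I_{ij}$ with $j\geq p(i)$, this gives $j-p(i)=q(j)-i$. It follows that $p(i)-i$ and $j-q(j)$ are equal to one constant $\delta$. Now $a_j$ lies in $I_{j,j+\delta}=K_jb_{j+\delta}$, so
\[
A_{ij}a_j=A_{ij}b_{j+\delta}=I_{i,j+\delta}=a_iA_{i+\delta,j+\delta}.\qedhere
\]
\end{proof}

\end{document}
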